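\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\aid}{\mathfrak{a}}
\newcommand{\Ha}{H_{\mathrm{abs}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Cubic points on cubic surfaces]{Cubic points on cubic surfaces via lattice parameterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We prove an asymptotic formula, with a power saving, for the number of algebraic points of degree three and bounded height outside the lines of a smooth cubic surface over $\Q$ that contains three coplanar rational lines, such as the Fermat cubic.
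\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U\subseteq\PP^m_\Q$ be a quasi-projective variety. For $z\in U(\Qb)$, let $H(z)$ be the Weil height of $z$ relative to the field $\Q(z)$. By Northcott's theorem,
\begin{equation*}
N_{U,n}(B):=\#\{z\in U(\Qb):[\Q(z):\Q]=n,\ H(z)\leq B\}
\end{equation*}
is finite. For $n=1$, its growth is the subject of Manin's conjecture \cite{FMT}. For $n\geq2$, the problem of finding an asymptotic formula goes back to Schmidt \cite{Sch93, Sch95}.

Most known results concern projective spaces: see \cite{Sch95} for $n=2$, \cite{MV} for $m=1$, and \cite{Gao, Wid, Gui} for $m$ large in terms of $n$. Quadratic points have also been counted on $\PP^1\times\PP^1$ by Le Rudulier \cite{LeR}, and on a family of non-split quadric surfaces by Balestrieri, Destagnol, Lyczak, Park and Rome \cite{BDLPR}. These authors suggest as the next cases the del Pezzo surfaces whose rational points can already be counted.

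\bigskip

Smooth cubic surfaces are not among them. Let $U$ be the complement of the 27 lines in a smooth cubic surface $S$. Salberger \cite{Sal23} proved that $N_{U,1}(B)\ll B^{12/7+\eps}$. If $S$ contains three coplanar rational lines, Heath-Brown \cite{HB97} obtained the exponent $4/3$, and Broberg \cite{Bro} extended this to a fixed number field. To our knowledge, no asymptotic formula for $N_{U,n}(B)$ with $n\leq3$ has been proved for any smooth cubic surface with a rational point.

For $n=3$ there is a candidate for the main term, because a conic with a rational point carries $\asymp B^2$ cubic points of height at most $B$. The difficulty is to show that the remaining points are fewer. Heath-Brown's argument attaches to each of them a cubic point of $\PP^1$ of height $O(B^{2/3})$, and there are $\asymp B^{8/3}$ of those. One cannot simply add up the bounds for fixed fields either, because $\asymp B^2$ cubic fields have to be considered.

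\bigskip

We prove the following asymptotic formula.

\begin{teo}\label{main}
Let $S\subseteq\PP^3_\Q$ be a smooth cubic surface that contains three coplanar lines, each defined over $\Q$. Let $U$ be the complement of the 27 lines of $S$. There are a constant $C_S>0$ and an absolute constant $\delta>0$ such that
\begin{equation*}
N_{U,3}(B)=C_SB^2+O_S(B^{2-\delta}).
\end{equation*}
For all $\eps>0$, only $O_{S,\eps}(B^{83/42+\eps})$ of the points counted lie outside the conics of $S$ defined over $\Q$.
\end{teo}

The theorem applies to the Fermat cubic and to all split smooth cubic surfaces. Its leading constant is the convergent series
\begin{equation}\label{eq:constant}
C_S=\sum_C\omega(C),\qquad \omega(C):=\frac32\,\omega_\infty(C)\prod_p\omega_p(C),
\end{equation}
where $C$ runs through the smooth conics in $S$ that are defined over $\Q$ and have a rational point. The local densities are given in \eqref{eq:densities}. We do not expect the exponent $83/42$ to be sharp, and we make no claim about $n\leq2$.

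In Section \ref{sec:lattices} we distribute the divisors of a linear system on a curve among a small number of lattices, on each of which the height is read off at the archimedean place. Parameterizations of this kind are familiar from universal torsors of toric varieties \cite{Sal98}, \cite[Proposition 2]{Pie}. Closely related coverings by lattices and convex sets occur in \cite{HB97, Bro} for conics and in \cite{Thu} for decomposable forms.

Section \ref{sec:small} treats the points whose field has small discriminant. We use the three conic bundles, as in \cite{HB97}, with bounds that are uniform in the cubic field.

Section \ref{sec:large} treats the fields of large discriminant, and is valid for every smooth cubic surface. Here the three conjugate points typically span a plane of small height, and form a divisor on a smooth plane cubic. We show that the class of this divisor gives a small integral point on a model of the Jacobian, so that few classes occur (Proposition \ref{prop:classes}). We then bound the covolumes of the lattices attached to a class from below by means of the dual curve, so that each class contains few divisors (Proposition \ref{prop:system}).

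Theorem \ref{main} is deduced in Section \ref{sec:proof}. The final section expresses the terms of \eqref{eq:constant} through Peyre's constants.

\subsection{Notation}
For a place $v$ of a number field $K$, let $n_v$ be the local degree, and let $|\cdot|_v$ be the absolute value on $\overline{K}_v$ that extends the usual real or $p$-adic one. For a vector or a polynomial $P$, let $|P|_v$ be the maximum of the absolute values of its coordinates or coefficients. For $P\neq0$ over $K$, we put $H_K(P):=\prod_v|P|_v^{n_v}$ and $\Ha(P):=H_K(P)^{1/[K:\Q]}$. For objects over $\Q$ we write $H$ for $H_\Q$. The height of a rational line or plane in $\PP^3$ is the height of its Pl\"ucker vector. It is comparable to the covolume of the corresponding saturated sublattice of $\Z^4$. We write $\Delta_K$ for the discriminant of $K$, and $D_K:=|\Delta_K|^{1/2}$.

We use Weil's height machine and the following facts \cite[B.2.5, B.7]{HS}. For a fixed tuple $\Phi$ of forms of degree $d$ without common zeros, and for polynomials $P,Q$ of bounded degree,
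\begin{equation}\label{eq:heights}
\Ha(\Phi(x))\asymp\Ha(x)^d,\qquad \Ha(PQ)\asymp\Ha(P)\Ha(Q).
\end{equation}
The letter $\lambda$ denotes a variable linear form in four variables. The Chow form of a cycle $z_1+z_2+z_3$ is $\prod_i\lambda(z_i)$. By \eqref{eq:heights}, its absolute height is $\asymp\prod_i\Ha(z_i)$. This product is $H(z)$ if the $z_i$ are the conjugates of a cubic point $z$.

The successive minima of a normed lattice are denoted by $\mu_1\leq\mu_2\leq\cdots$. If the lattice vectors of norm at most $R$ span a space of dimension $k$, then their number is
\begin{equation}\label{eq:minkowski}
O_k\bigl(R^k/(\mu_1\cdots\mu_k)\bigr).
\end{equation}

We fix a cubic form $F\in\Z[x_0,\dots,x_3]$ that defines $S$. Its partial derivatives have no common zero, so the Gauss map is finite and all plane sections of $S$ are reduced. A \emph{conic} is always smooth. We assume that $B\geq2$. Implied constants may depend on $S$ and $\eps$, but never on a varying field or curve. Exponents written as $O(1)$ are absolute.

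\section{Lattice parameterizations and heights}\label{sec:lattices}

\subsection{Decomposable forms}
A form is \emph{decomposable} if it is a product of linear forms over $\Qb$. The next proposition replaces the height attached to a tuple of such forms by a few adelic norms. Its implied constants depend only on $r,m,d$ and $\eps$.

\begin{prop}\label{prop:norms}
Let $[K:\Q]\leq3$. Let $\Phi=(\Phi_1,\dots,\Phi_m)$ be decomposable forms of degree $d$ in $r$ variables over $K$, without common zeros in $\PP^{r-1}(\Qb)$. Then $K^r\smallsetminus\{0\}$ can be divided into $O(H_K(\Phi)^\eps)$ classes with the following property. For every class and every place $v$, there are $M_v>0$ and a norm $\|\cdot\|_v\geq|\cdot|_v$ on $\overline K_v^r$, ultrametric and with values in $|\overline K_v|_v$ if $v$ is finite, such that
\begin{enumerate}[label=(\roman*)]
\item $|\Phi(y)|_v\leq M_v\|y\|_v^d$ for all $y\in\overline K_v^r$;
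\item if $u$ is in the class, then $\|u\|_v=|u|_v$, and $M_v|u|_v^d=|\Phi(u)|_v$ for finite $v$, while $M_v|u|_v^d\ll|\Phi(u)|_v$ for infinite $v$;
\item $M_v=1$ and $\|\cdot\|_v=|\cdot|_v$ for almost all $v$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that no $\Phi_j$ is zero. By Macaulay's theorem, the ideal generated by the $\Phi_j$ contains all forms of degree $k:=r(d-1)+1$. Let $R$ be a nonzero maximal minor of the corresponding surjective linear map. It is a form of degree $e=\binom{k+r-1}{r-1}$ in the coefficients of $\Phi$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
Ry_i^k=\sum_jA_{ij}(y)\Phi_j(y)\qquad(1\leq i\leq r),
\end{equation}
where the coefficients of the $A_{ij}$ are integral forms of degree $e-1$ in those of $\Phi$. Let $\rho_v:=|R|_v|\Phi|_v^{-e}$, multiplied by a sufficiently small positive constant if $v$ is infinite. Then
\begin{equation}\label{eq:rho}
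|\Phi(y)|_v\geq\rho_v|\Phi|_v|y|_v^d,\qquad \rho_v\leq1,\qquad\prod_v\rho_v^{-n_v}\ll H_K(\Phi)^e.
\end{equation}

At each place write $\Phi_j=\kappa_j\prod_{i=1}^dl_{ji}$, where each linear form $l_{ji}$ has $|l_{ji}|_v=1$ and a coefficient equal to $1$. It is then defined over an extension of $K_v$ of degree at most $d$. We have $|\kappa_j|_v\leq|\Phi|_v$ for finite $v$ by Gauss's lemma, and $|\kappa_j|_v\ll|\Phi|_v$ for infinite $v$. To a nonzero $u\in K^r$ we attach the numbers
\begin{equation*}
t_{ji,v}:=\max\{|l_{ji}(u)|_v/|u|_v,\ \rho_v\},
\end{equation*}
rounded up to a power of $2$ if $v$ is infinite. Two vectors are in the same class if all these numbers agree.

At a finite place, let $\rho_v$ be the $a_v$-th power of the absolute value of a uniformizer. Then $t_{ji,v}\in[\rho_v,1]$ takes at most $1+da_v$ values. At an infinite place it takes $O(1+\log\rho_v^{-1})$ values. By \eqref{eq:rho} and the divisor bound, which is uniform for fields of bounded degree, there are $O(H_K(\Phi)^\eps)$ classes.

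For a given class, put
\begin{equation*}
M_v:=\max_j|\kappa_j|_v\prod_it_{ji,v},\qquad \|y\|_v:=\max\Bigl\{|y|_v,\ \max_{j,i}\frac{|l_{ji}(y)|_v}{t_{ji,v}}\Bigr\}.
\end{equation*}
Then (i), (iii) and the equality $\|u\|_v=|u|_v$ are clear. Let $v$ be finite. If $t_{ji,v}>\rho_v$ for all $i$, then $|u|_v^d|\kappa_j|_v\prod_it_{ji,v}=|\Phi_j(u)|_v$. Otherwise this product is at most $\rho_v|\Phi|_v|u|_v^d\leq|\Phi(u)|_v$. Together with (i), this proves (ii). At an infinite place the same argument loses a bounded factor.
\end{proof}

A \emph{decomposable family of degree $d$} is a polynomial $c(u,\lambda)$ over $\Q$, of bidegree $(d,3)$ in $u=(u_1,\dots,u_r)$ and $\lambda$, such that $c(\cdot,\lambda)$ is decomposable or zero for all $\lambda$, and $c(u,\cdot)\neq0$ for all nonzero $u\in\Qb^r$. We only need $r\leq4$ and $d\leq3$.

\begin{cor}\label{cor:lattices}
Let $c$ be a decomposable family of degree $d$. There are $O(H(c)^\eps)$ triples, each consisting of a lattice $\Lambda\subseteq\Z^r$ of rank $r$, a norm $\|\cdot\|$ on $\R^r$ and a number $\kappa\in\Q^\times$, such that
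\begin{enumerate}[label=(\roman*)]
\item $\kappa c(y,\cdot)$ has integer coefficients for $y\in\Lambda$, and $|\kappa c(y,\cdot)|_\infty\ll\|y\|^d$ for $y\in\R^r$; in particular, $H(c(y,\cdot))\ll\|y\|^d$ for all nonzero $y\in\Lambda$;
\item for every primitive $u\in\Z^r$, one of the triples satisfies $u\in\Lambda$ and $\|u\|^d\ll H(c(u,\cdot))$.
\end{enumerate}
\end{cor}
\begin{proof}
We apply Proposition \ref{prop:norms} to the forms $c(\cdot,\lambda)$ with $\lambda\in\{0,1,2,3\}^4$. The coordinates of $\Phi(y)$ and the coefficients of $c(y,\cdot)$ are fixed rational linear combinations of each other. For a nonempty class, each $M_p$ is an integral power of $p$ by part (ii) of the proposition. Let
\begin{equation*}
\Lambda:=\{y\in\Z^r:\|y\|_p\leq1\ \forall p\},\quad \kappa_0:=\prod_pM_p,\quad \|y\|:=(\kappa_0M_\infty)^{1/d}\|y\|_\infty.
\end{equation*}
Then $\kappa_0\Phi(\Lambda)\subseteq\Z^m$ and $|\kappa_0\Phi(y)|_\infty\leq\|y\|^d$. A primitive $u$ in the class lies in $\Lambda$ and satisfies $\|u\|^d\ll\prod_v|\Phi(u)|_v$. We take for $\kappa$ a fixed integer multiple of $\kappa_0$.
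\end{proof}

\subsection{Rational curves}
Let $\nu=(\nu_0,\dots,\nu_3)$ be binary forms of degree $d\in\{2,3\}$ over $\Q$ without common zeros. For a binary cubic form $f=\prod_{i=1}^3(\alpha_is+\beta_it)$, let
\begin{equation}\label{eq:cnu}
c_\nu(f,\lambda):=\prod_{i=1}^3\lambda(\nu(\beta_i,-\alpha_i)).
\end{equation}
This is the Chow form of the image of the zeros of $f$. Up to sign it is the resultant of $f$ and $\lambda\circ\nu$, hence a product of $d$ linear forms in the four coefficients of $f$. Thus $c_\nu$ is a decomposable family of degree $d$.

\begin{lem}\label{lem:rational}
Assume that $\Ha(\nu(x))\geq h>0$ for all $x\in\PP^1(\Qb)$. Then the number of cubic points $x\in\PP^1(\Qb)$ with $\Ha(\nu(x))^3\leq B$ is
\begin{equation*}
O\bigl(H(\nu)^\eps(B/h^3)^{4/d}\bigr).
\end{equation*}
\end{lem}
\begin{proof}
The minimal form of such a point is a nonzero vector of norm $O(B^{1/d})$ in one of the lattices of Corollary \ref{cor:lattices}. Since $H(c_\nu(f,\cdot))\gg h^3$ for all $f\neq0$, each of these lattices has $\mu_1^d\gg h^3$. We conclude by \eqref{eq:minkowski}.
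\end{proof}

\subsection{Conic bundles}\label{subsec:bundles}
Let $\ell\subseteq S$ be a line defined over $\Q$. In suitable rational coordinates, $\ell=\{x_0=x_1=0\}$ and $F=x_0Q_0+x_1Q_1$ with quadratic forms $Q_0,Q_1$. The planes through $\ell$ define a morphism
\begin{equation*}
\varphi=(x_0:x_1)=(-Q_1:Q_0):S\to\PP^1.
\end{equation*}
One of the two expressions is defined at each point, so
\begin{equation}\label{eq:phi}
\Ha(\varphi(z))\ll\Ha(z)^2\qquad(z\in S(\Qb)).
\end{equation}
The fiber $C_x$ over $x=(s:t)$ is the zero locus of the ternary quadratic form $q_x$ defined by $F(sy,ty,x_2,x_3)=y\,q_x(y,x_2,x_3)$. It is a conic or a pair of distinct lines.

For a fixed field, bounds like the next one are in \cite{HB97, Bro}. We need uniformity in the field.

\begin{lem}\label{lem:conic}
Let $K$ be a cubic field, and let $x\in\PP^1(K)$ be such that $C_x$ is smooth. Then
\begin{equation*}
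\#\{z\in C_x(K):H_K(z)\leq B\}\ll B^\eps\bigl(1+B/H_K(x)^2\bigr).
\end{equation*}
\end{lem}
\begin{proof}
We may assume that the set is nonempty. Then $H_K(x)\ll B^2$ by \eqref{eq:phi}. Projection from a point of the set gives an isomorphism $\nu:\PP^1_K\to C_x$, defined by four binary quadratic forms with $H_K(\nu)\ll B^{O(1)}$. Let $\mathcal D(\lambda):=\disc(\lambda\circ\nu)$.

The quadratic form $\mathcal D$ vanishes exactly on the planes that touch or contain $C_x$. Hence it is proportional to the adjugate form of $q_x$ evaluated at $(s\lambda_0+t\lambda_1,\lambda_2,\lambda_3)$. In $(s,t)$, the entries of the matrix of $q_x$ have degree $3$ in the upper left corner, degree $2$ in the rest of the first row and column, and degree $1$ elsewhere. So the coefficients of this form in $\lambda$ are quartic forms in $(s,t)$. They have no common zero, because every $q_x$ has rank at least $2$. By \eqref{eq:heights},
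\begin{equation}\label{eq:dualconic}
H_K(\mathcal D)\asymp H_K(x)^4.
\end{equation}

We apply Proposition \ref{prop:norms} to $\nu$ and fix a class. For $a,b\in\overline K_v^2$,
\begin{equation}\label{eq:local}
|\det(a,b)|_v^2\,|\mathcal D|_v\leq c_vM_v^2\|a\|_v^2\|b\|_v^2,
\end{equation}
with $c_v=1$ for finite $v$ and $c_v\ll1$ otherwise. Indeed, we may assume that $\|a\|_v=\|b\|_v=1$. The discriminant of $\lambda\circ\nu$ in the basis $a,b$ is $\det(a,b)^2\mathcal D(\lambda)$. Its coefficients are integral quadratic forms in the coordinates of $\nu(a)$, $\nu(b)$ and $\nu(a+b)$, which are bounded by part (i) of the proposition.

Let $w$ be a real place of $K$. We cut the unit circle of $\|\cdot\|_w$ in $\R^2$ into $L$ arcs of diameter $O(1/L)$ for this norm. Let $u,u'$ be non-proportional vectors of the class whose images under $\nu$ have height at most $B$, and whose normalizations at $w$ lie on the same arc. Applying \eqref{eq:local} at $w$ to one normalization and the difference of the two, we gain a factor $O(L^{-2})$ there. The product formula and part (ii) of the proposition give $H_K(\mathcal D)\ll B^2/L^2$. By \eqref{eq:dualconic}, this is impossible for a suitable $L\ll1+B/H_K(x)^2$. So the class contributes at most $L$ points.
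\end{proof}

\section{Fields of small discriminant}\label{sec:small}

Let $\mathcal E(B)$ be the set of cubic points $z\in U(\Qb)$ with $H(z)\leq B$ that lie on no conic of $S$ defined over $\Q$. We begin by counting their possible images in $\PP^1$.

\begin{lem}\label{lem:base}
For $X,D\geq1$, the number of cubic points $x\in\PP^1(\Qb)$ with $H(x)\leq X$ and $D_{\Q(x)}\leq D$ is $O(X^\eps(X^2D+XD^2))$.
\end{lem}
\begin{proof}
There are $O(D^2)$ cubic fields with $D_K\leq D$ by \cite{DH}. So it suffices to show that a cubic field $K$ has $O(X^\eps(X^2/D_K+X))$ generators $x$ with $X/2<H(x)\leq X$.

The primitive integral minimal polynomial $f$ of $x$ has $|f|_\infty\asymp X$, so $|f(j)|\asymp X$ for some $j\in\{0,1,2,3\}$. After replacing $x$ by $1/(x-j)$, we may assume that the leading coefficient $a$ of $f$ satisfies $a\asymp|f|_\infty\asymp X$. Then the conjugates of $x$ are $O(1)$.

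The ideal $\aid:=(\OK+x\OK)^{-1}$ has norm $a$. Let $k$ be the largest integer that divides $\aid$. Then $\aid^{-1}\cap\Q=k^{-1}\Z$, and
\begin{equation*}
ax\in a\aid^{-1}=k^2N(k^{-1}\aid)(k^{-1}\aid)^{-1}\subseteq k^2\OK.
\end{equation*}
We regard $\OK/\Z$ as a plane lattice, by projecting the Minkowski embedding orthogonally to $1$. Its covolume is $\asymp D_K$. Its first minimum is $\gg1$, because the discriminant of an irrational element of $\OK$ is a nonzero integer. The class of $ax/k^2$ is a nonzero vector of length $O(X/k^2)$. Hence it has $O(X^2k^{-4}D_K^{-1}+Xk^{-2})$ possible values.

This class and $k$ determine $\disc(ax)=a^2\disc f$. So they leave $O(X^\eps)$ choices for $a$ and $\aid$. Two numbers $x$ with the same data differ by a bounded element of $\aid^{-1}\cap\Q$, which leaves $O(k)$ choices. The claim follows by summing over $k\ll X^{1/3}$.
\end{proof}

\begin{prop}\label{prop:small}
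Let $S$ be as in Theorem \ref{main}, and let $1\leq D\leq B^{2/3}$. Then
\begin{equation*}
\#\{z\in\mathcal E(B):D_{\Q(z)}\leq D\}\ll B^{4/3+\eps}D.
\end{equation*}
\end{prop}
\begin{proof}
Let $\varphi_1,\varphi_2,\varphi_3$ be the morphisms attached to the coplanar lines $\ell_1,\ell_2,\ell_3$. We have $\varphi_i^*\mathcal O(1)\cong\mathcal O_S(1)(-\ell_i)$, and $\ell_1+\ell_2+\ell_3$ is a plane section. Therefore $\prod_i\Ha(\varphi_i(z))\ll\Ha(z)^2$ on $S(\Qb)$.

If $z\in\mathcal E(B)$, then the three fibers through $z$ are smooth and no $\varphi_i(z)$ is rational. So each $\varphi_i(z)$ generates $\Q(z)$, and one of them, say $x$, has $H(x)\ll B^{2/3}$. Consider a range $X/2<H(x)\leq X$. Besides the bound of Lemma \ref{lem:base}, we have the trivial bound $O(X^4)$ for the number of $x$. By Lemma \ref{lem:conic}, the range contributes, up to a factor $O(B^\eps)$, at most
\begin{equation*}
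X^2D+XD^2+B\min\{X^2,\ D+D^2/X\}\ll B^{4/3}D+B^{2/3}D^2+BD^{4/3}.
\end{equation*}
This is $O(B^{4/3}D)$, and there are $O(\log B)$ ranges.
\end{proof}

\section{Fields of large discriminant}\label{sec:large}

In this section $S$ is any smooth cubic surface over $\Q$. We fix $1\leq b\leq B$ and consider the set
\begin{equation*}
\mathcal E(B,b):=\{z\in\mathcal E(B):D_{\Q(z)}\geq B/b\}.
\end{equation*}
We represent a point of it by a vector $z\in K^4$, where $K=\Q(z)$. Let $z_1,z_2,z_3$ be the conjugate vectors, and let $\aid$ be the fractional ideal generated by the coordinates of $z$. Then
\begin{equation}\label{eq:Hz}
|z_1|_\infty|z_2|_\infty|z_3|_\infty=N(\aid)H(z).
\end{equation}

\subsection{Lines and singular plane sections}

\begin{lem}\label{lem:collinear}
The number of $z\in\mathcal E(B,b)$ whose conjugates are collinear is $O((Bb)^{4/3+\eps})$.
\end{lem}
\begin{proof}
The conjugates span a rational line $\ell\not\subseteq S$, and they are its three intersection points with $S$. Let $a,a'$ be a reduced basis of the lattice of $\ell$, and write $z=\alpha a+\beta a'$. Then $\alpha,\beta$ generate $\aid$. The form $N(\aid)^{-1}\prod_i(\alpha_is+\beta_it)$ is integral and defines $K$, so its discriminant is a nonzero multiple of $\Delta_K$. Since $z_i\wedge z_j=(\alpha_i\beta_j-\alpha_j\beta_i)\,a\wedge a'$, we get from \eqref{eq:Hz} that
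\begin{equation*}
H(\ell)^3D_K\ll N(\aid)^{-2}\prod_{i<j}|z_i\wedge z_j|_\infty\ll B^2.
\end{equation*}
Hence $|a|_\infty|a'|_\infty\ll(Bb)^{1/3}$, and there are $O((Bb)^{4/3+\eps})$ such pairs.
\end{proof}

Assume now that the conjugates span a plane $\pi$. We fix a basis $a_1,a_2,a_3$ of the lattice of $\pi$, and put $F_\pi(y):=F(\sum y_ja_j)$ and $E_\pi:=\pi\cap S$. Determinants of vectors in $\pi$ are taken with respect to this basis. The three coordinates of $z$ in this basis span a subgroup of $\aid$ of some finite index $n$. Thus
\begin{equation}\label{eq:det}
\det(z_1,z_2,z_3)^2=n^2N(\aid)^2\Delta_K.
\end{equation}
Bounding $z_1\wedge z_2\wedge z_3$ by means of \eqref{eq:Hz}, we obtain
\begin{equation}\label{eq:plane}
nH(\pi)\ll H(z)/D_K\leq b.
\end{equation}
The curve $E_\pi$ is geometrically integral, because $z$ lies neither on a line of $S$ nor on a conic of $S$ defined over $\Q$.

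\begin{lem}\label{lem:singular}
The number of $z\in\mathcal E(B,b)$ whose conjugates span a plane $\pi$ with $E_\pi$ singular is $O(B^{4/3+\eps}b^{3/2})$.
\end{lem}
\begin{proof}
The singular point $P$ of $E_\pi$ is unique, hence rational, and $\pi$ is the tangent plane at $P$. By \eqref{eq:heights} and \eqref{eq:plane}, $H(P)^2\asymp H(\pi)\ll b$. Fixing three coordinates, we see that $S$ has $O(b^{3/2})$ such rational points. Projection from $P$ parameterizes $E_\pi$ birationally by cubic forms over $\Q$ of height $O(b^{O(1)})$ without common zeros. We apply Lemma \ref{lem:rational} with $d=3$ and $h=1$.
\end{proof}

\subsection{The number of divisor classes}

Let $c_4,c_6$ be the invariants of ternary cubic forms of degree and weight $4$ and $6$, normalized by $c_4(u_1u_2u_3)=1$ and $c_6(u_1u_2u_3)=-1$. They have integer coefficients, and $c_4^3\neq c_6^2$ for smooth cubics. If $z_1,z_2,z_3$ are zeros of a cubic form $G$, we write
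\begin{equation}\label{eq:triangle}
G(u_1z_1+u_2z_2+u_3z_3)=mu_1u_2u_3+\sum_{i\neq j}a_{ij}u_i^2u_j,
\end{equation}
and we put
\begin{gather*}
p_1:=a_{21}a_{31},\quad p_2:=a_{12}a_{32},\quad p_3:=a_{13}a_{23},\\
\alpha:=a_{12}a_{23}a_{31},\quad\beta:=a_{21}a_{32}a_{13},\\
X:=m^2-4(p_1+p_2+p_3),\qquad Y:=\alpha-\beta.
\end{gather*}
The polynomial $X$ is symmetric in the $z_i$, and has degree $2$ in each of them. The polynomial $Y$ is alternating, and has degree $3$ in each of them.

By the formulas of Artin, Rodriguez-Villegas and Tate \cite[\S1]{ARVT}, the form \eqref{eq:triangle} has the same invariants $c_4,c_6$ as the Weierstrass equation
\begin{equation*}
y^2+mxy-(\alpha+\beta)y=(x-p_1)(x-p_2)(x-p_3).
\end{equation*}
Since $p_1p_2p_3=\alpha\beta$, this equation has $b_2=X$ and $b_6=Y^2$ in the usual notation. Eliminating $b_4$ from $c_4=b_2^2-24b_4$ and $c_6=-b_2^3+36b_2b_4-216b_6$ gives
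\begin{equation}\label{eq:syzygy}
432Y^2=X^3-3c_4X-2c_6.
\end{equation}
Invariants that give a point of the Jacobian in a similar way are studied by Bhargava and Ho \cite{BH}. We need the following divisibility property.

\begin{lem}\label{lem:integral}
Let $z\in K^4$ represent a cubic point of $S$, and let $X$ be attached to $F$ and the conjugates of $z$. Then $X/(N(\aid)^2\Delta_K)\in\Z$.
\end{lem}
\begin{proof}
The quotient is rational and does not change if $z$ is rescaled. Fix a prime $p$, and scale $z$ so that $\aid$ is prime to $p$. Then $X$ is $p$-integral, which suffices if $p\nmid\Delta_K$.

If $p\mid\Delta_K$, then $\OK\otimes\Z_p=\Z_p[\theta]$ for some $\theta$. Indeed, if $p$ is totally ramified we take a uniformizer. Otherwise the algebra is the product of $\Z_p$ and a ramified quadratic ring with uniformizer $\varpi$, and we take $(1,\varpi)$. Write $z=v_0+v_1\theta+v_2\theta^2$ with $v_j\in\Z_p^4$, and let $G(y):=F(\sum y_jv_j)$. Then $G(1,T,T^2)=h(T)\prod_i(T-\theta_i)$, where the $\theta_i$ are the conjugates of $\theta$ and $h\in\Z_p[T]$ has degree at most $3$. Let $\sigma$ be a $\Z$-linear section of the map $G\mapsto G(1,T,T^2)$ from cubic forms to polynomials of degree at most $6$. Then
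\begin{equation}\label{eq:universal}
G=\sigma\Bigl(h\prod_i(T-\theta_i)\Bigr)+l\cdot(y_0y_2-y_1^2)
\end{equation}
for a linear form $l$ over $\Z_p$, and $X$ is attached to $G$ and its zeros $(1,\theta_i,\theta_i^2)$.

Now regard the $\theta_i$ and the coefficients of $h$ and $l$ in \eqref{eq:universal} as indeterminates. Then $X$ becomes a polynomial over $\Z$ that is symmetric in the $\theta_i$. If $\theta_1=\theta_2$, the form \eqref{eq:triangle} has the shape $A(u_1+u_2)^2u_3+A'(u_1+u_2)u_3^2$. In this case $m=2A$, $p_1=p_2=0$ and $p_3=A^2$, so $X=0$. Hence $X$ is divisible by $V:=\prod_{i<j}(\theta_i-\theta_j)$. The quotient is alternating, so $X$ is divisible by $V^2$. After specialization, $V^2$ is $\Delta_K$ times a $p$-adic unit.
\end{proof}

We also use Heath-Brown's bound \cite[Theorem 3]{HB02}. It says that an irreducible integral ternary form of degree $d$ has
\begin{equation}\label{eq:HB}
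O_{d,\eps}\bigl(T^{-1/d^2}(B_1B_2B_3)^{1/d+\eps}\bigr)
\end{equation}
primitive integral zeros with $|x_i|\leq B_i$. Here $B_i\geq1$, and $T$ is the largest value at $(B_1,B_2,B_3)$ of a monomial that occurs in the form.

\begin{prop}\label{prop:classes}
Let $\pi$ be a rational plane with $E_\pi$ smooth. As $z$ runs through the points of $\mathcal E(B,b)$ whose conjugates span $\pi$, the divisors $z_1+z_2+z_3$ fall into $O(b^{2+\eps}/H(\pi))$ linear equivalence classes on $E_\pi$.
\end{prop}
\begin{proof}
For a non-collinear triple of points of $E_\pi$, let
\begin{equation*}
x:=X/\det(z_1,z_2,z_3)^2,\qquad y:=Y/\det(z_1,z_2,z_3)^3.
\end{equation*}
These depend only on the divisor $z_1+z_2+z_3$. By \eqref{eq:syzygy}, the point $(x,y)$ lies on the elliptic curve $432y^2=x^3-3c_4(F_\pi)x-2c_6(F_\pi)$. The complete linear system of the divisor is a projective plane, and every rational map from it to an elliptic curve is constant. So $x$ depends only on the class.

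Conversely, each value of $x$ comes from at most eight classes. To see this, fix distinct $z_1,z_2\in E_\pi(\Qb)$ on a transversal line. Each class of degree $3$ contains $z_1+z_2+z_3$ for a unique $z_3$. As a function of $z_3$, the quantity $x$ is a quotient of quadratic forms, so it has degree at most $6$. It is not constant, because it has a pole at the third point of the line. Indeed, at that point we can scale the vectors so that \eqref{eq:triangle} is $\gamma(u_1+u_3)(u_2+u_3)(u_1-u_2)$ with $\gamma\neq0$, and then $X=12\gamma^2$. Allowing for the two classes with $z_3\in\{z_1,z_2\}$, we obtain the bound eight.

Now let $z$ be as in the statement, so that $x,y\in\Q$, and let $n$ be as in \eqref{eq:det}. Put $x':=n^2x$ and $y':=12n^3y$. Then
\begin{equation*}
3y'^2=x'^3-3n^4c_4(F_\pi)x'-2n^6c_6(F_\pi).
\end{equation*}
By Lemma \ref{lem:integral} and \eqref{eq:det}, $x'$ is an integer. Hence $3y'^2$ is an integer, and so is $y'$. By \eqref{eq:Hz} and \eqref{eq:det}, we have $|x'|\ll b^2$ and $|y'|\ll b^3$. For fixed $n$, we apply \eqref{eq:HB} to the points $(x',y',1)$, with $B_1B_2B_3\asymp b^5$ and $T\asymp b^6$. This gives $O(b^{1+\eps})$ values of $x'$. Finally, $n\ll b/H(\pi)$ by \eqref{eq:plane}.
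\end{proof}

\subsection{The number of divisors in a class}

The discriminant of the restriction of $F$ to a line is a form of degree $6$ in the Pl\"ucker coordinates of the line. Evaluating it on the line $\pi\cap\{\lambda=0\}$, we obtain a sextic form $E_\pi^*(\lambda)$, whose coefficients are sextic forms in the coordinates of $\pi$. These coefficients have no common zero, because all plane sections of $S$ are reduced. By \eqref{eq:heights},
\begin{equation}\label{eq:dual}
H(E_\pi^*)\asymp H(\pi)^6.
\end{equation}
If $E_\pi$ is smooth, then $E_\pi^*$ is the equation of the dual sextic, so it is absolutely irreducible. We call $\lambda$ \emph{transversal} if $E_\pi^*(\lambda)\neq0$.

\begin{prop}\label{prop:system}
Let $Z_0$ be the sum of the conjugates of a point of $\mathcal E(B,b)$. Assume that they span a plane $\pi$ with $E_\pi$ smooth. Then the number of cubic points of $E_\pi$ of height at most $B$ whose conjugates add up to a divisor in $|Z_0|$ is
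\begin{equation*}
\ll B^\eps\left(1+\frac{B^{2/3}}{H(\pi)^{4/3}}+\frac{B}{H(\pi)^3}\right).
\end{equation*}
\end{prop}
\begin{proof}
We write $E:=E_\pi$ and $E^*:=E_\pi^*$. The linear system $|Z_0|$ has dimension $2$ and no base points. It contains no line section, because $Z_0$ is not collinear.

We first construct a decomposable family. Let $I$ be the space of rational quadratic forms on $\pi$ that vanish on $Z_0$. These forms cut out $Z_0$. By Cramer's rule, $I$ has a basis of height $O(B^{O(1)})$. Let $q_0$ be one of its elements, and let $Z_1:=q_0\cdot E-Z_0$. Let $W$ be the space of rational quadratic forms $q$ on $\pi$ that vanish on the divisor $Z_1$. Then $q\mapsto Z_q:=q\cdot E-Z_1$ identifies $\PP(W)$ with $|Z_0|$. Since $E$ is projectively normal, $W$ is defined by the linear conditions $qI\subseteq(q_0,F_\pi)$. So $W$ also has a basis of height $O(B^{O(1)})$, which we use to identify it with $\Q^3$.

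The resultant $\Res(F_\pi,q,\lambda|_\pi)$ is a Chow form of $q\cdot E$. Dividing it by a rational Chow form of $Z_1$, we get a polynomial $c(q,\lambda)$ of bidegree $(3,3)$ such that $c(q,\cdot)$ is a Chow form of $Z_q$ for all nonzero $q\in W\otimes\Qb$. By \eqref{eq:heights}, $H(c)\ll B^{O(1)}$.

Let $\lambda$ be transversal, and let it cut $E$ in $P_1,P_2,P_3$. Then $c(\cdot,\lambda)$ vanishes exactly on the three planes $\{q:P_i\in Z_q\}$. They have no common nonzero vector, because $P_1+P_2+P_3\notin|Z_0|$. Hence
\begin{equation}\label{eq:three}
c(\cdot,\lambda)=l_1l_2l_3
\end{equation}
with linearly independent linear forms $l_i$. Decomposability is a closed condition, so $c$ is a decomposable family of degree $3$.

Fix one of the $O(B^\eps)$ triples $(\Lambda,\|\cdot\|,\kappa)$ of Corollary \ref{cor:lattices}. We have to count the divisors $Z_q$ that are irreducible over $\Q$, with $q\in\Lambda$ and $\|q\|\leq R$, for some $R\asymp B^{1/3}$. Let $k$ be the dimension of the span of all vectors of $\Lambda$ of norm at most $R$. If $k\leq1$, there is at most one divisor. By \eqref{eq:minkowski}, it suffices to show that
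\begin{equation}\label{eq:minima}
\mu_1\mu_2\mu_3\gg H(\pi)^3,\qquad\mu_1\mu_2\gg H(\pi)^{4/3},
\end{equation}
where the second inequality is needed only if $k=2$ and there is a divisor to count.

Choose independent $e_1,e_2,e_3\in\Lambda$ with $\|e_i\|=\mu_i$, and let
\begin{equation*}
\tilde c(s,\lambda):=\kappa\,c(s_1e_1+s_2e_2+s_3e_3,\lambda).
\end{equation*}
By Corollary \ref{cor:lattices}(i), the coefficients of $\tilde c$ have bounded denominators, and those of $s_1^{j_1}s_2^{j_2}s_3^{j_3}$ are $O(\mu_1^{j_1}\mu_2^{j_2}\mu_3^{j_3})$. Consider the forms of degree $12$
\begin{equation*}
J(\lambda):=c_4(\tilde c(\cdot,\lambda)),\qquad\Delta(\lambda):=\disc\bigl(\tilde c(s_1,s_2,0,\lambda)\bigr).
\end{equation*}
The two invariants have weight $4$ and $6$, respectively, in each of their variables. So, provided that the forms are nonzero,
\begin{equation}\label{eq:upper}
H(J)\ll(\mu_1\mu_2\mu_3)^4,\qquad H(\Delta)\ll(\mu_1\mu_2)^6.
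\end{equation}

We rescale \eqref{eq:three} to a factorization of $\tilde c$, and write $l_i=\sum_jl_{ij}s_j$. Then $J(\lambda)=\det(l_{ij})^4\neq0$ for every transversal $\lambda$. Since $E^*$ is irreducible, $J$ is a nonzero constant multiple of $(E^*)^2$. The first inequality in \eqref{eq:minima} now follows from \eqref{eq:dual} and \eqref{eq:upper}.

For the second one, we may assume that the pencil spanned by $e_1,e_2$ contains a divisor that is irreducible over $\Q$. Its base locus is a proper rational part of this divisor, hence empty. So the pencil defines a morphism $g:E\to\PP^1$ of degree $3$, and $g(P_i)=(l_{i1}:l_{i2})$. For transversal $\lambda$, we have $\Delta(\lambda)=0$ if and only if two of the values $g(P_i)$ coincide. In particular, $\Delta\neq0$.

Take $\lambda$ generic, and let
\begin{equation*}
\Theta:=\det(l_{ij})^{-1}\prod_{i<j}(l_{i1}l_{j2}-l_{i2}l_{j1}).
\end{equation*}
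Both $\Theta$ and $\det(l_{ij})^2$ are unchanged if we permute the $l_i$, or rescale them by factors with product $1$. So they lie in $\Q(\lambda)$. Comparing with $J$, we see that $\det(l_{ij})^2$ is a constant multiple of $E^*$. Therefore
\begin{equation}\label{eq:factor}
\Delta=\gamma E^*\Theta^2,\qquad\gamma\in\Q^\times.
\end{equation}
Since $E^*$ is squarefree, $\Theta$ is a polynomial. It is a cubic form that depends only on $\lambda|_\pi$.

We claim that $\Theta=0$ is a smooth curve in the dual plane of $\pi$. Let $\Gamma$ be one of its geometric components. A general $\lambda\in\Gamma$ is transversal, and exactly two of the $g(P_i)$ coincide, because $P_1+P_2+P_3$ is not a fiber of $g$. Sending $\lambda$ to the remaining point defines a rational map $\Gamma\dashrightarrow E$. If it were constant with value $O$, then $\Gamma$ would be the pencil of lines through $O$, and $g$ would factor through the projection from $O$. That projection has degree $2$, while $g$ has degree $3$. So the map is not constant, and $\Gamma$ has positive geometric genus. This proves the claim.

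Scale $\Theta$ to have coprime integer coefficients. Since $a_1,a_2,a_3$ are part of a basis of $\Z^4$, it is then an integral form in $\lambda(a_1),\lambda(a_2),\lambda(a_3)$, and its invariant $c_4^3-c_6^2$ is a nonzero integer. If we replace the $a_j$ by an orthonormal basis of their real span, this invariant is multiplied by the twelfth power of the covolume of the lattice of $\pi$, while the new coefficients are $O(H(\Theta))$. The invariant has degree $12$, so $H(\Theta)\gg H(\pi)$. By \eqref{eq:heights}, \eqref{eq:dual} and \eqref{eq:factor}, we get $H(\Delta)\gg H(\pi)^8$. With \eqref{eq:upper}, this gives the second inequality in \eqref{eq:minima}.
\end{proof}

We now collect the bounds of this section.

\begin{prop}\label{prop:large}
For every smooth cubic surface over $\Q$ and $1\leq b\leq B$,
\begin{equation*}
\#\mathcal E(B,b)\ll B^\eps\bigl(B^{4/3}b^{3/2}+b^5+B^{2/3}b^{11/3}+Bb^2\bigr).
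\end{equation*}
\end{prop}
\begin{proof}
The first term accounts for Lemmas \ref{lem:collinear} and \ref{lem:singular}. For every other point, the conjugates span a plane $\pi$ with $E_\pi$ smooth, and $H(\pi)\ll b$ by \eqref{eq:plane}. There are $O(P^4)$ rational planes with $P/2<H(\pi)\leq P$. By Propositions \ref{prop:classes} and \ref{prop:system}, they contribute
\begin{equation*}
\ll B^\eps P^4\cdot\frac{b^2}{P}\left(1+\frac{B^{2/3}}{P^{4/3}}+\frac B{P^3}\right)=B^\eps b^2\bigl(P^3+B^{2/3}P^{5/3}+B\bigr).
\end{equation*}
We sum over the powers of two $P\ll b$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

It remains to count the points on conics. A conic $C\subseteq S$ defined over $\Q$ is residual to a rational line, so it is a rational fiber of one of at most 27 conic bundles. Let $T(C)$ be the height of its plane. There are $O(T^2)$ such conics with $T(C)\leq T$. If $C$ contains a cubic point, then it has a rational divisor of odd degree, and hence a rational point.

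Assume that $C(\Q)\neq\emptyset$. By Cassels \cite{Cas}, an isotropic integral ternary quadratic form with coefficients at most $A$ in absolute value has a nontrivial integral zero of size $O(A)$. So there is an isomorphism $\nu:\PP^1\to C$ given by quadratic forms with integer coefficients $O(T(C)^{O(1)})$. For a binary cubic form $f=\prod_i(\alpha_is+\beta_it)$ with coefficients in $\Q_v$, let
\begin{equation*}
h_v(f):=\prod_{i=1}^3|\nu(\beta_i,-\alpha_i)|_v.
\end{equation*}
This function is continuous, positive for $f\neq0$, and homogeneous of degree $2$. By Gauss's lemma, $h_p(f)=|c_\nu(f,\cdot)|_p$, with $c_\nu$ as in \eqref{eq:cnu}. If $f$ is irreducible over $\Q$, then its zeros give three cubic points of $C$ of height $\prod_vh_v(f)$. The densities in \eqref{eq:constant} are
\begin{equation}\label{eq:densities}
\omega_\infty(C):=\vol\{f\in\R^4:h_\infty(f)\leq1\},\qquad\omega_p(C):=\int_{\Z_p^4\smallsetminus p\Z_p^4}\frac{\mathrm df}{h_p(f)^2}.
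\end{equation}

\begin{prop}\label{prop:conics}
Let $C\subseteq S$ be a conic over $\Q$ with a rational point, and let $T:=T(C)$. Then
\begin{enumerate}[label=(\roman*)]
\item $N_{C,3}(B)=\omega(C)B^2+O(T^{O(1)}B^{3/2})$, and $\omega(C)>0$;
\item $N_{C,3}(B)\ll T^{\eps-3}B^2$ and $\omega(C)\ll T^{\eps-3}$.
\end{enumerate}
\end{prop}
\begin{proof}
We apply \eqref{eq:cramer} to the coefficients of $c_\nu(f,\cdot)$, which are integral quadratic forms in $f$ without common zeros. It shows that $h_\infty(f)\gg T^{-O(1)}|f|_\infty^2$. It also gives a positive integer $R\ll T^{O(1)}$ such that, for all primitive $f\in\Z^4$, the integer $g(f):=\prod_ph_p(f)^{-1}$ divides $R$. Hence $g(f)$ depends only on $f$ modulo $R$.

The set $\{h_\infty\leq1\}$ is semialgebraic of bounded complexity, by the Tarski--Seidenberg theorem. By Davenport's lemma \cite{Dav}, a set of this kind in $\R^4$ of diameter at most $L$ contains a number of integral points equal to its volume, up to $O(1+L^3)$. Let $f_0$ be a primitive residue class modulo $R$. M\"obius inversion shows that the number of primitive $f\equiv f_0\bmod R$ with $h_\infty(f)\leq g(f_0)B$ is
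\begin{equation*}
\frac{g(f_0)^2}{R^4}\,\omega_\infty(C)B^2\prod_{p\nmid R}(1-p^{-4})+O(T^{O(1)}B^{3/2}).
\end{equation*}
Summing over $f_0$ gives the main term $\omega_\infty(C)\prod_p\omega_p(C)\cdot B^2$. There are $O(L^3)$ reducible binary cubic forms with coefficients at most $L$, so the reducible forms contribute $O(T^{O(1)}B^{3/2})$. Each pair $\pm f$ of irreducible forms gives three points. This proves (i).

By \eqref{eq:phi}, every point of $C(\Qb)$ has absolute height $\gg T^{1/2}$. Lemma \ref{lem:rational} with $d=2$ gives the first bound in (ii). The second one follows from it and (i) by letting $B\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition \ref{prop:small} with $D=B^{9/14}$ and Proposition \ref{prop:large} with $b=B^{5/14}$. The first gives the exponent $83/42$. The four terms of the second give $157/84$, $25/14$, $83/42$ and $12/7$. Hence $\#\mathcal E(B)\ll B^{83/42+\eps}$, which is the last assertion of the theorem.

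Two distinct conics of $S$ lie in different planes, so they meet in at most two points. Therefore a cubic point lies on at most one conic of $S$ defined over $\Q$. Each conic has at most $54$ points outside $U$. By Proposition \ref{prop:conics}(ii), the series \eqref{eq:constant} converges. For $T\geq1$, we use part (i) of that proposition for the conics with $T(C)\leq T$, and part (ii) for the others. This gives
\begin{equation*}
N_{U,3}(B)=C_SB^2+O\bigl(T^{O(1)}B^{3/2}+T^{\eps-1}B^2+B^{83/42+\eps}\bigr).
\end{equation*}
We take $T=B^\eta$ for a sufficiently small absolute constant $\eta>0$.

Finally, let $\ell$ be one of the rational lines of $S$. The morphism $\varphi$ of \S\ref{subsec:bundles} has degree $2$ on $\ell$. So all but finitely many rational points of $\ell$ lie on smooth rational fibers. Hence the sum \eqref{eq:constant} is not empty, and $C_S>0$.
\end{proof}

\section{Comparison with Peyre's constant}

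A cubic point of $S$ and its two conjugates define one rational point of $\Sym^3S$. Theorem \ref{main} says that, away from the lines, almost all of these points lie on the subvarieties $\Sym^3C\cong\PP^3$. When the rational points concentrate on a family of subvarieties, Batyrev and Tschinkel \cite{BT} predict a leading constant that is a sum of Tamagawa numbers over the family. We check that \eqref{eq:constant} has this form.

The functions $h_v^2$ are homogeneous of degree $4$, so they define an adelic metric on the anticanonical sheaf of $\Sym^3C$. The associated height is $H^2$. On the chart $f=(1,f')$, Peyre's local measure \cite{Pey} is $h_v(1,f')^{-2}\,\mathrm df'$. Let $\tau_v$ be its total mass. Since $\alpha(\PP^3)=1/4$, Peyre's constant for this height is
\begin{equation*}
c_{\mathrm{Peyre}}(\Sym^3C)=\frac14\,\tau_\infty\prod_p\left(1-\frac1p\right)\tau_p.
\end{equation*}

\begin{prop}
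With $C$ ranging over the same conics as in \eqref{eq:constant},
\begin{equation*}
C_S=3\sum_Cc_{\mathrm{Peyre}}(\Sym^3C).
\end{equation*}
\end{prop}
\begin{proof}
In \eqref{eq:densities} we substitute $f=t\cdot(1,f')$, so that $\mathrm df=|t|_v^3\,\mathrm dt\,\mathrm df'$. At the real place, $t$ ranges over $|t|_\infty\leq h_\infty(1,f')^{-1/2}$, which gives $\omega_\infty(C)=\tau_\infty/2$. At a prime $p$, the condition that $f$ is primitive fixes $|t|_p$. The integral of $\mathrm dt/|t|_p$ over such a set is $1-1/p$, so $\omega_p(C)=(1-1/p)\tau_p$. Hence $\omega(C)=3\,c_{\mathrm{Peyre}}(\Sym^3C)$.
\end{proof}

\end{document}
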